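# A short proof of the discreteness of jumping numbers for log terminal and isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Urbinati proved that the jumping numbers of de Fernex–Hacon multiplier ideals do not accumulate on a normal projective variety with log terminal or isolated singularities. The known proofs of the log terminal case rest on the finite generation theorem of the minimal model program. We give one short proof of both cases, using only resolution of singularities, Kawamata–Viehweg vanishing and Castelnuovo–Mumford regularity. For isolated singularities we also give a proof that uses no vanishing theorem.

## 1. Introduction

Let $X$ be a normal complex variety, not assumed $\mathbb Q$-Gorenstein. An *effective pair* $(X,Z)$ is given by a finite sum $Z=\sum a_kZ_k$ of proper closed subschemes with real coefficients $a_k\ge0$. De Fernex and Hacon [dFH] defined multiplier ideals $\mathcal J(X,tZ)$, which decrease as $t\ge 0$ grows. A number $\mu>0$ is a *jumping number* if $\mathcal J(X,tZ)\neq\mathcal J(X,\mu Z)$ for all $0\le t<\mu$.

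**Theorem A.** *Let $(X,Z)$ be an effective pair, and suppose that $X$ is log terminal outside a finite set. Then for every $T>0$ there are only finitely many distinct ideals $\mathcal J(X,tZ)$ with $0\le t\le T$.*

Distinct jumping numbers give distinct ideals, so the jumping numbers have no accumulation point. Also, for any convergent sequence $t_i>0$ the ideals $\mathcal J(X,t_iZ)$ form a finite chain, so
$$\bigcap_i\mathcal J(X,t_iZ)=\mathcal J(X,t_{i_0}Z)\quad\text{for some } i_0 .$$
Since smooth varieties are log terminal, Theorem A contains both cases of Urbinati's theorem [U, Theorem 5.2]. It does not require $X$ to be projective.

### Previously known results

Urbinati first finds an ample divisor $H$ such that $\mathcal O_X(m(D+H))$ is globally generated for all $m$, where $D$ is a given Weil divisor [U, Proposition 5.5]. For isolated singularities he uses vanishing and regularity. For log terminal singularities he quotes the finite generation of $\bigoplus_m\mathcal O_X(mD)$, a consequence of [BCHM]. He then constructs compatible boundaries and applies Nadel vanishing to generate the multiplier ideals uniformly.

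Graf [G, Theorem 1.4] extended this method to all $X$ that are $\mathbb Q$-Gorenstein outside a finite set. Graf and Schwede [GS, Theorem B] extended it to all $X$ whose anticanonical algebra is finitely generated outside a finite set. By [BCHM], this covers varieties that are klt outside a finite set. Discreteness is also known when $K_X$ is numerically $\mathbb Q$-Cartier [BdFFU].

Some hypothesis is necessary. Hacon and Urbinati [HU] recently constructed a normal fourfold with accumulating jumping numbers. They also showed that uniform generation of $\mathcal O_X(m(D+H))$ can fail on a log canonical threefold.

### What is new

The statement of Theorem A is essentially known from [GS] and [BCHM]. The contribution of this paper is two simpler proofs.

1. **One proof for both cases, without the minimal model program (§3).** On the log terminal locus, $\mathcal O_X(mD)$ is a multiplier module of *itself*, with exponent $1-\varepsilon/m$. Its generating degree $d_m$ therefore satisfies
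$$d_m\le(1-\varepsilon/m)\,d_m+\text{const},$$
which gives $d_m=O(m)$. This inequality replaces finite generation. Compatible boundaries and the case distinction are no longer needed.

2. **A finite-length proof for isolated singularities (§4).** It uses no vanishing theorem, global generation or compactification. It also reproves the discreteness theorems of Graf and of Graf–Schwede over $\mathbb C$.

The other ideas in §3 are known. Deducing discreteness from a degree bound goes back to Blickle, Mustață and Smith [BMS] in positive characteristic, and is also Urbinati's strategy. Lemma 1 is the standard combination of vanishing and regularity [L, §9.4], together with Urbinati's observation that a cokernel of finite length does no harm. No result of [U], [G], [GS], [HU] or [BCHM] is used in our proofs.

An appendix, independent of Theorem A, verifies the examples of [U].

## 2. Definitions and standard facts

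Put $n=\dim X$. Canonical divisors on all birational models of $X$ are the divisors of one fixed rational $n$-form. A *fractional ideal* is a nonzero coherent subsheaf of the sheaf of rational functions.

Besides the existence of log resolutions, we use three textbook facts. In the first two, $Y$ is smooth and $N$ is an $\mathbb R$-divisor on $Y$ whose fractional part has simple normal crossing support.

* **(F1) Change of resolution** [L, Lemma 9.2.19]. If $\mu:Y'\to Y$ is a log resolution of the fractional part of $N$, then $\mu_*\mathcal O_{Y'}(K_{Y'}+\lceil\mu^*N\rceil)=\mathcal O_Y(K_Y+\lceil N\rceil)$. Real coefficients reduce to rational ones by decreasing them slightly.

* **(F2) Kawamata–Viehweg vanishing** [F, §3.2], [L, §9.1]. If $h:Y\to S$ is a projective surjective morphism of varieties and $N$ is $h$-nef and $h$-big, then $R^ih_*\mathcal O_Y(K_Y+\lceil N\rceil)=0$ for $i>0$.

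* **(F3) Castelnuovo–Mumford regularity** [L, Theorem 1.8.5]. Let $H$ be an ample, base point free Cartier divisor on a projective variety of dimension $n$, and let $\mathcal F$ be a coherent sheaf. If $H^i(\mathcal F(kH))=0$ for all $i,k>0$, then $\mathcal F((n+1)H)$ is globally generated.

Let $\mathfrak c_1,\dots,\mathfrak c_s$ be fractional ideals on $X$, and let $c_1,\dots,c_s\ge0$ be real numbers. Take a log resolution $f:Y\to X$ of the $\mathfrak c_i$ and write $\mathfrak c_i\mathcal O_Y=\mathcal O_Y(M_i)$. Note the sign: $M_i\le 0$ when $\mathfrak c_i\subseteq\mathcal O_X$. The *multiplier module* is the fractional ideal
$$\Omega(\mathfrak c_1^{c_1}\cdots\mathfrak c_s^{c_s})=f_*\mathcal O_Y\Big(K_Y+\Big\lceil\sum c_iM_i\Big\rceil\Big).$$
By (F1) it does not depend on $f$.

Put $\mathfrak b_m=\mathcal O_X(-mK_X)$. On a log resolution of $\mathfrak b_m$ write $\mathfrak b_m\mathcal O_Y=\mathcal O_Y(B_m)$. Then $K_Y+B_m/m$ is the divisor denoted $K_{m,Y/X}$ in [dFH] and [U]. If $\mathfrak a_k$ is the ideal of $Z_k$, the definition in [dFH, §4] reads
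$$\mathcal J_m(X,tZ)=\Omega\Big(\mathfrak b_m^{1/m}\prod_k\mathfrak a_k^{ta_k}\Big)\subseteq\mathcal O_X .$$
Since $\mathfrak b_m^q\subseteq\mathfrak b_{mq}$, we have $\mathcal J_m\subseteq\mathcal J_{mq}$. The multiplier ideal $\mathcal J(X,tZ)$ is the largest of these ideals. It equals $\mathcal J_m(X,tZ)$ for all sufficiently divisible $m$, depending on $t$. It is independent of the choice of $K_X$ and commutes with restriction to open sets.

The variety $X$ is *log terminal* if there is an $r\ge1$ such that all coefficients of $K_Y+B_r/r$ are greater than $-1$ on every log resolution of $\mathfrak b_r$. This holds whenever some pair $(X,\Delta)$ is klt: take $r(K_X+\Delta)$ Cartier and use $\mathcal O_X(-r(K_X+\Delta))\subseteq\mathfrak b_r$.

## 3. Proof of Theorem A

Since $X$ has a finite affine cover, we may assume that $X=\operatorname{Spec}R$. Then $\mathcal O_X(-K_X)$ has a nonzero section, so we may choose the rational $n$-form with $-K_X\ge0$.

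Embed $X$ in an affine space. Let $\bar X$ be the normalization of its projective closure, and let $H$ be the pullback of the hyperplane at infinity. Then $H$ is effective, ample and base point free, and $X=\bar X\setminus\operatorname{Supp}H$.

Say that a rational function $\varphi$ *has degree at most $d$* if
$$\operatorname{ord}_E\varphi\ge-d\operatorname{ord}_EH\quad\text{for every component $E$ of $H$.}$$
For a fractional ideal $\mathfrak c$ on $X$, let $\deg\mathfrak c$ be the least integer $d\ge0$ such that $\mathfrak c$ is generated over $R$ by functions of degree at most $d$. It is finite because $\mathfrak c$ is finitely generated.

Fix an integer $\kappa\ge0$ with $\operatorname{ord}_EK_{\bar X}\le\kappa\operatorname{ord}_EH$ for every component $E$ of $H$. Put $C=\kappa+n+2$.

**Lemma 1.** *Let $\mathfrak d$ be a fractional ideal that contains $\Omega(\mathfrak c_1^{c_1}\cdots\mathfrak c_s^{c_s})$ and equals it outside a finite set. Then*
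$$\deg\mathfrak d\le\sum c_i\deg\mathfrak c_i+C .$$

*Proof.* Choose finitely many generators of $\mathfrak c_i$ of degree at most $\deg\mathfrak c_i$. They generate a fractional ideal $\bar{\mathfrak c}_i$ on $\bar X$. Let $f:Y\to\bar X$ be a projective log resolution with $\bar{\mathfrak c}_i\mathcal O_Y=\mathcal O_Y(M_i)$. The chosen functions generate $\mathcal O_Y(M_i)$, so $N=\sum c_iM_i$ is nef.

Put $\mathcal G=f_*\mathcal O_Y(K_Y+\lceil N\rceil)$. For $k>0$ the divisor $N+kf^*H$ is nef and big. Applying (F2) over $\bar X$ and over a point gives
$$H^i(\bar X,\mathcal G(kH))=0\qquad(i,k>0).$$
We have $\mathcal G|_X=\Omega(\mathfrak c_1^{c_1}\cdots\mathfrak c_s^{c_s})$. Enlarge $\mathcal G$ at finitely many points of $X$ to a fractional ideal $\mathcal F$ on $\bar X$ with $\mathcal F|_X=\mathfrak d$. Since $\mathcal F/\mathcal G$ has finite support, $\mathcal F$ satisfies the same vanishing. By (F3), the global sections of $\mathcal F((n+1)H)$ generate $\mathfrak d$ on $X$.

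Let $e=\lceil\sum c_i\deg\mathfrak c_i\rceil$, and let $E$ be a component of $H$. At the generic point of $E$, the map $f$ is an isomorphism and $\mathcal F=\mathcal G$. By the choice of generators, $\operatorname{ord}_EM_i\le(\deg\mathfrak c_i)\operatorname{ord}_EH$. Hence
$$\operatorname{ord}_E(K_Y+\lceil N\rceil)\le(\kappa+e)\operatorname{ord}_EH .$$
So the global sections of $\mathcal F((n+1)H)$ have degree at most $\kappa+e+n+1\le\sum c_i\deg\mathfrak c_i+C$. ∎

The next lemma is the key step, and the only place where the hypothesis on $X$ is used.

**Lemma 2.** *For every effective Weil divisor $D$ on $X$ there is a constant $A$ such that $\deg\mathcal O_X(mD)\le Am$ for all $m\ge1$.*

*Proof.* Let $U\subseteq X$ be a log terminal open set with finite complement, and let $r$ be as in the definition of log terminal for $U$. Choose $0\ne g\in R$ with $\operatorname{div}g\ge D$.

On one log resolution $Y$ of $\mathfrak b_r$ and $(g)$, choose $0<\varepsilon\le1$ so small that
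$$\big\lceil K_Y+\tfrac1rB_r-\varepsilon\operatorname{div}_Yg\big\rceil\ge0\quad\text{over }U. \tag{1}$$
Condition (1) says that $1$ is a section of $\Omega(\mathfrak b_r^{1/r}(g)^\varepsilon)$ over $U$. It therefore holds, with the same $\varepsilon$, on every log resolution of $\mathfrak b_r$ and $(g)$.

Fix $m$ and put $\mathfrak d=\mathcal O_X(mD)$. We claim that
$$\Omega\big(\mathfrak b_r^{1/r}\,\mathfrak d^{\,1-\varepsilon/m}\big)\subseteq\mathfrak d,\quad\text{with equality on }U. \tag{2}$$
Let $f:Y\to X$ be a log resolution of $\mathfrak b_r$, $(g)$ and $\mathfrak d$, and write $\mathfrak d\mathcal O_Y=\mathcal O_Y(M)$. The left side of (2) is $f_*\mathcal O_Y(L)$, where
$$L=M+\big\lceil K_Y+\tfrac1rB_r-\tfrac\varepsilon mM\big\rceil .$$

* Since $f_*M=mD$ and $f_*B_r=-rK_X$, we have $f_*L=mD+\lceil-\varepsilon D\rceil\le mD$. Hence $f_*\mathcal O_Y(L)\subseteq\mathfrak d$.
* Since $g^m\mathfrak d\subseteq\mathcal O_X$, we have $M\le m\operatorname{div}_Yg$. By (1), $L\ge M$ over $U$. Hence $f_*\mathcal O_Y(L)\supseteq f_*\mathcal O_Y(M)\supseteq\mathfrak d$ on $U$.

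This proves (2). Lemma 1 now gives
$$\deg\mathfrak d\le\tfrac1r\deg\mathfrak b_r+\big(1-\tfrac\varepsilon m\big)\deg\mathfrak d+C .$$
As $\deg\mathfrak d$ is finite, we can rearrange:
$$\deg\mathfrak d\le\frac m\varepsilon\Big(\frac1r\deg\mathfrak b_r+C\Big).\qquad∎$$

*Proof of Theorem A.* Lemma 2 with $D=-K_X$ gives $\deg\mathfrak b_m\le Am$ for all $m$. For $t\in[0,T]$, choose $m$ with $\mathcal J(X,tZ)=\mathcal J_m(X,tZ)$. By Lemma 1,
$$\deg\mathcal J(X,tZ)\le d:=\Big\lceil A+T\sum_k a_k\deg\mathfrak a_k+C\Big\rceil,$$
and $d$ depends on neither $t$ nor $m$.

The elements of $R$ of degree at most $d$ form the finite-dimensional space $W=H^0(\bar X,\mathcal O_{\bar X}(dH))$. Each ideal $\mathcal J(X,tZ)$ with $t\le T$ is generated by its intersection with $W$. These intersections form a chain of subspaces of $W$, so there are only finitely many of them. ∎

## 4. Isolated singularities without vanishing theorems

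This section is independent of §3, and $X$ need not be affine.

**Theorem B** (Urbinati, Graf, Graf–Schwede). *Let $(X,Z)$ be an effective pair. Suppose there are an open set $U\subseteq X$ with finite complement and an integer $r\ge1$ such that $\mathfrak b_{rq}=\mathfrak b_r^q$ on $U$ for all $q\ge1$. Then the conclusion of Theorem A holds.*

For isolated singularities, take $U$ to be the smooth locus and $r=1$. In Graf's setting, take $r$ with $rK_U$ Cartier. In the setting of Graf and Schwede, $\bigoplus_m\mathfrak b_m$ is finitely generated on $U$, so some Veronese subalgebra is generated in degree one.

*Proof.* The hypothesis gives $\mathcal J_{rq}=\mathcal J_r$ on $U$ for all $q$. So for every $t$,
$$\mathcal J_r(X,tZ)\subseteq\mathcal J(X,tZ),\quad\text{with equality on }U .$$
All the ideals $\mathcal J_r(X,tZ)$ are computed on a single log resolution. The rounded divisor that defines them takes finitely many values for $t\in[0,T]$. Hence only finitely many ideals $I$ occur as $\mathcal J_r(X,tZ)$ in this range.

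Fix such an $I$, and let $I'\subseteq\mathcal O_X$ be the ideal of functions whose restriction to $U$ lies in $I$. The sheaf $I'/I$ is coherent with finite support, so it has finite length. The ideals $\mathcal J(X,tZ)$ for which $\mathcal J_r(X,tZ)=I$ form a chain between $I$ and $I'$. There are therefore finitely many of them. ∎

Graf and Schwede also allow an effective $\mathbb Q$-divisor $\Delta$. The same proof applies with $\mathfrak b_m=\mathcal O_X(-m(K_X+\Delta))$, for those $m$ with $m\Delta$ integral.

## Appendix. The examples of [U]

Urbinati also constructs an irrational discrepancy, irrational jumping numbers, and a canonical singularity that is not log terminal [U, Theorems 3.3, 3.6 and 4.1]. For completeness we verify all three from the grading of a cone. We claim no novelty for this computation; compare [BdFF], [A, Theorem 4.19] and [HU, §5]. The assertions are local at the vertex, so we use normal affine cones.

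Let $L$ be an ample, base point free divisor on a smooth projective surface $V$. Put $S_k=H^0(V,kL)$ and $X=\operatorname{Spec}\bigoplus_{k\ge0}S_k$, with vertex $P$. Let $\pi:Y\to V$ be the total space of $\mathcal O_V(-L)$, with zero section $E$. The contraction $f:Y\to X$ of $E$ is a resolution, and $\mathfrak m_P\mathcal O_Y=\mathcal O_Y(-E)$.

Take $K_Y=\pi^*K_V-E$. Since $Y\setminus E\cong X\setminus\{P\}$, for every integer $j$ we have
$$H^0(X,\mathcal O_X(jK_X))=\bigoplus_{k\in\mathbb Z}H^0(V,jK_V+kL). \tag{3}$$
The order of a section along $E$ is the least $k$ in which it has a nonzero component.

Suppose that $\tau\in\mathbb R$ has the following property: for rational $s$, the divisor $sL-K_V$ is ample if $s>\tau$, and no positive multiple of it has a nonzero section if $s<\tau$. Then (3) gives $\operatorname{ord}_E\mathfrak b_m\ge m\tau$ for all $m$. For rational $s>\tau$ and sufficiently divisible $m$, the system $|m(sL-K_V)|$ is free, so
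$$\mathfrak b_m\mathcal O_Y\supseteq\mathcal O_Y(-m\pi^*K_V-msE).$$
These two bounds and (F1) give, for such $m$,
$$f_*\mathcal O_Y\big(-(1+\lfloor s+t\rfloor)E\big)\subseteq\mathcal J_m(X,tP)\subseteq f_*\mathcal O_Y\big(-(1+\lfloor\tau+t\rfloor)E\big).$$
Recall that $K^-_{Y/X}=\sup_mK_{m,Y/X}$, where $\operatorname{ord}_EK_{m,Y/X}=-1-\frac1m\operatorname{ord}_E\mathfrak b_m$. Letting $s$ decrease to $\tau$, we obtain
$$\operatorname{ord}_EK^-_{Y/X}=-1-\tau,\qquad\mathcal J(X,tP)=\bigoplus_{k>\tau+t}S_k. \tag{4}$$

**Irrationality.** Let $\Gamma$ be an elliptic curve, and let $f_1,f_2,\delta$ be the two fibre classes and the diagonal on $\Gamma\times\Gamma$. Let $p:V\to\Gamma\times\Gamma$ be a double cover branched along a smooth member of $|6f_1+6f_2|$. Take $L=p^*(3f_1+6f_2+6\delta)$. Then $sL-K_V\equiv p^*\alpha_s$, where
$$\alpha_s=(3s-3)f_1+(6s-3)f_2+6s\delta,\qquad\alpha_s^2=18(8s^2-7s+1).$$
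If a positive multiple of $sL-K_V$ has a nonzero section, pushing forward shows that a positive multiple of $\alpha_s$ is an effective class. On an abelian surface, effective classes are nef, and the ample cone is a component of $\{\alpha^2>0\}$. So $\tau$ is the larger root, $(7+\sqrt{17})/16$. By (4),
$$\operatorname{ord}_EK^-_{Y/X}=-\frac{23+\sqrt{17}}{16},$$
and the jumping numbers of $(X,P)$ are the irrational numbers $k-\tau$ for integers $k\ge1$.

**Canonical but not log terminal.** Take $V=\mathbb P^1\times\Gamma$ and $L=\mathcal O(2)\boxtimes\mathcal A^{\otimes2}$, with $\mathcal A$ ample on $\Gamma$. Then $\tau=0$, so $X$ is not log terminal by (4).

On the other hand, for $m\geq 1$, $H^0(V,mK_V+kL)\ne0$ forces $k\ge m$. By (3), every section of $\mathcal O_X(mK_X)$ is a regular $m$-canonical form on $Y$, and hence on every smooth model above $Y$. So for every divisor $F$ on such a model $Y'$, and every $m\ge1$,
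$$\operatorname{ord}_FK_{Y'}+\tfrac1m\operatorname{ord}_F\mathcal O_X(mK_X)\ge0 .$$
Passing to the limit in $m$ shows that $X$ is canonical in the sense of [dFH].
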